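\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\eps{\varepsilon}
\def\d{{\rm d}}
\def\e{{\rm e}}
\def\R{\mathbb{R}}
\def\H{{\mathcal H}}
\def\X{{\mathcal X}}
\def\M{{\mathcal M}}
\def\h{{\rm H}}
\def\Q{{\mathcal Q}}
\def\LL{{\mathcal L}}
\def\DD{{\mathcal D}}
\def\BB{{\mathbb B}}
\def\bE{{\mathbf E}}
\def\bD{{\mathbf D}}
\def\bN{{\mathbf N}}
\def\bG{{\boldsymbol\Gamma}}
\def\bL{{\boldsymbol\Lambda}}
\def\m{{\mathsf m}}
\def\Ks{{\mathsf K}}
\def\l{\langle}
\def\r{\rangle}
\def\pt{\partial_t}
\def\ptt{\partial_{tt}}
\def\ddt{\frac{\d}{\d t}}
\def\di{{\rm dist}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\title[Viscoelasticity beyond the critical growth]
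{Viscoelasticity with time-dependent memory kernels:
beyond the energy-critical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35B41, 35B33, 45K05, 74D99}
\keywords{Viscoelasticity, aging, singular kernels, supercritical nonlinearities,
time-dependent global attractors, Kelvin-Voigt model}

\begin{document}

\begin{abstract}
We study the viscoelastic equation
$$\ptt u(t)-\Delta u(t)-\int_0^\infty\mu_t(s)\Delta[u(t)-u(t-s)]\,\d s+f(u(t))=g$$
in a bounded three-dimensional domain. The memory is the only source of dissipation, and $f$ is
a defocusing nonlinearity whose order $p$ may exceed the energy-critical value $5$.
If $\mu_t(s)$ behaves like $s^{-1-\alpha}$ near zero, with $0<\alpha<1$ and $(2-3\alpha)p<10-3\alpha$,
we prove that finite-energy solutions are unique and generate a process with a regular,
finite-dimensional time-dependent global attractor. Thus every polynomial growth is allowed when
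$\alpha\geq2/3$. The underlying Lipschitz estimate fails above this threshold.
We also show that aging removes the restriction on $p$. For all the kernels considered, bounded ones included,
the regular solutions issued from a given ball are global and dissipative once the relaxation time is short enough.
Finally, when the integrated kernel tends to a Dirac mass, the dynamics approaches the Kelvin-Voigt attractor
for every $p$. If $\alpha>0$, this holds for arbitrary finite-energy data.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $\Omega\subset\R^3$ be a smooth bounded domain, and let $A$ be the operator $-\Delta$ on $\h=L^2(\Omega)$
with Dirichlet boundary conditions. For $t>\tau$ we consider the equation
\begin{equation}
\label{EQ}
\ptt u(t)+Au(t)+\int_0^\infty\mu_t(s)A\eta^t(s)\,\d s+f(u(t))=g,
\end{equation}
where $\eta^t(s)=u(t)-u(t-s)$ is the history variable of Dafermos \cite{DAF}.
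The state of the system is $z(t)=(u(t),\pt u(t),\eta^t)$. The initial datum
\begin{equation}
\label{IC}
z(\tau)=z_\tau=(u_\tau,v_\tau,\eta_\tau)
\end{equation}
prescribes the past of $u$ through the relation $u(\tau-s)=u_\tau-\eta_\tau(s)$.
The dependence of the kernel on $t$ models the aging of a viscoelastic solid. If the integrated kernel
$$k_t(s)=\int_s^\infty\mu_t(x)\,\d x$$
tends to $m\delta_0$ as $t\to\infty$, then \eqref{EQ} formally becomes the Kelvin-Voigt equation
\begin{equation}
\label{KV}
\ptt u+Au+mA\pt u+f(u)=g.
\end{equation}

The model is due to Conti, Danese, Giorgi and Pata \cite{CDGP}, who proved its well-posedness.
Conti, Danese and Pata \cite{CDP} constructed a regular time-dependent global attractor, in the sense of
\cite{CPT,DDT}, and showed that it approaches the attractor of \eqref{KV}. Exponential attractors were then
obtained by Li and Yang \cite{LY}. In these papers, as in the theory for constant kernels \cite{CP},
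the growth of $f$ is at most cubic. The limit equation has no such restriction. Kalantarov and Zelik \cite{KZ}
proved that \eqref{KV} has unique energy solutions and a regular finite-dimensional attractor for
defocusing nonlinearities of any polynomial order $p$.

Dispersive estimates are not expected to close this gap. With a bounded kernel, \eqref{EQ} behaves at small
scales like a weakly damped wave equation, whose theory reaches $p=5$ \cite{KSZ}. In the energy-supercritical
range, defocusing waves can blow up. This is known for systems in dimension three \cite{TAO}, and for the scalar
equation in higher dimensions \cite{SWZ}. Supercubic sources have been treated in equations with memory when an
instantaneous damping is also present \cite{DPZ,GRSTT}. We know of no uniqueness or attractor theorem for
\eqref{EQ} with $p>5$.

\smallskip
We ask how short the memory must be for \eqref{EQ} to behave like \eqref{KV}. The answer involves the order
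$\alpha\in[-1,1)$ and the relaxation time $\eps(t)$ of the kernel, which are defined by
$$\mu_t(s)\asymp\frac1{[\eps(t)]^2}\bigg[\frac{s}{\eps(t)}\bigg]^{-1-\alpha},\qquad 0<s\leq\eps(t).$$
Bounded kernels, as in \cite{CDP}, have $\alpha=-1$. For $\alpha>0$ the memory term acts like a fractional time
derivative of order $\alpha$. Such singular kernels are classical in viscoelasticity (see \cite{ENG,RHN}).

\smallskip
\noindent
$\bullet$
Our main result is that a kernel of order $\alpha>0$ moves the critical exponent from $5$ to
$$p_\alpha=\frac{10-3\alpha}{2-3\alpha}\quad\text{if }\,\alpha<\frac23,
\qquad\qquad p_\alpha=\infty\quad\text{if }\,\alpha\geq\frac23.$$
For $p<p_\alpha$, all finite-energy solutions are unique and are exponentially attracted by a regular set.
The process has a regular time-dependent global attractor of finite fractal dimension.
The Lipschitz estimate on which this theory rests is false for $p>p_\alpha$.

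\smallskip
\noindent
$\bullet$
For every $p$ and every $\alpha$, the regular solutions issued from a given ball are global and dissipative
as soon as $\eps(\tau)$ is small enough. Hence, on each such ball, an aging material acquires the global regularity
of its Kelvin-Voigt limit at a finite age.

\smallskip
\noindent
$\bullet$
The convergence to the Kelvin-Voigt attractor holds in the energy norm for every $p$.
When $\alpha>0$ it covers arbitrary finite-energy data, even in the range where uniqueness is not known.

\smallskip
The proofs use no Strichartz estimates. We show that the memory damps the eigenmode of $A$ with eigenvalue
$\lambda$ at the rate $\lambda^\theta$, where $\theta=1/(2-\alpha)$. To this end we adapt the functionals
$\Phi$ and $\Psi$ of \cite{CDP}, averaging the past over a window whose length depends on $\lambda$.
The nonlinearity is then absorbed by its own monotonicity. This idea comes from \cite{KZ}, and indeed
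$p_\alpha=(3+4\theta)/(3-4\theta)$ is the exponent met for the structural damping $A^\theta\pt u$ \cite{KZ,YDL}.
Asymptotic regularity follows by using the Yosida approximations of $A$ as multipliers.
The second result above is in the spirit of Zelik's work \cite{ZEL} on singularly perturbed damped waves.
The dimension estimate is a standard covering argument (see \cite{CL}), and the counterexample uses the phase
decoherence of \cite{CCT,LEB}.

We do not settle uniqueness for $p\geq p_\alpha$, nor the case of bounded kernels with $p>5$ and arbitrary data.
As in \cite{KZ}, the dependence on the data is proved in a norm weaker than the energy norm.

\subsection*{Outline of the paper}
Sections \ref{SGA}-\ref{SSR} contain the assumptions and the statements. The estimates for a single mode are
derived in Section \ref{SAF} and applied in Sections \ref{SWP}-\ref{SKV}. In Section \ref{SEX} we verify the
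assumptions for the two families of kernels discussed in \cite{CDP}. The counterexample is in the Appendix.

\subsection*{Notation}
Let $\{w_j\}$ be an orthonormal basis of eigenfunctions of $A$, with eigenvalues $0<\lambda_1\leq\lambda_2\leq\cdots$.
The space $\h^\sigma$ is the domain of $A^{\sigma/2}$, with norm $\|\cdot\|_\sigma$. The symbol $\l\cdot,\cdot\r$
denotes the product of $\h$ and its extensions by duality. We set
$$\M_t^\sigma=L^2_{\mu_t}(\R^+;\h^{\sigma+1}),\qquad\H_t^\sigma=\h^{\sigma+1}\times\h^\sigma\times\M_t^\sigma,$$
and we drop the index $\sigma=0$. With $q=p+1$, the energy space is
$$\X_t=\{z=(u,v,\eta)\in\H_t:\,u\in L^q(\Omega)\},\qquad\|z\|_{\X_t}=\|z\|_{\H_t}+\|u\|_{L^q}.$$
Note that $\H^1_t\subset\X_t$. The closed balls of radius $R$ about zero in $\X_t$ and $\H_t^1$ are
$\BB_t(R)$ and $\BB_t^1(R)$, and $\di$ is the Hausdorff semidistance.

\section{General Assumptions}
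\label{SGA}

\subsection{Assumptions on $\boldsymbol g$ and $\boldsymbol f$}
We take $g\in\h$ and $f\in{\mathcal C}^2(\R)$ with $f(0)=0$. As in \cite{KZ}, we require
\begin{equation}
\label{F}
a|u|^{p-1}-c_f\leq f'(u)\leq c_f\big(1+|u|^{p-1}\big)
\end{equation}
for some $p>1$ and $a,c_f>0$. Set $f_0(u)=f(u)+(c_f+1)u$, and let $F$ and $F_0$ be the primitives of $f$ and $f_0$
that vanish at zero. Then
$$f_0(u)-f_0(v)=V(u,v)(u-v),\qquad V(u,v)\asymp1+|u|^{p-1}+|v|^{p-1},$$
and $V(u,u)=f_0'(u)$. Let
$$\sigma_p=\frac32-\frac3q<\frac32,$$
so that $\h^{\sigma_p}\subset L^q(\Omega)$. If $u$ and $v$ have $L^q$-norm at most $R$, the H\"older inequality gives
\begin{equation}
\label{HOL}
\int_\Omega V(u,v)\,\omega^2\leq\Q(R)\|\omega\|_{\sigma_p}^2,\qquad
\int_\Omega V(u,v)|\nabla\omega|^2\leq\Q(R)\|\omega\|_{1+\sigma_p}^2,
\end{equation}
for some increasing function $\Q$.

\subsection{Assumptions on the memory kernel}
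The kernel $\mu_t(s)$ is positive and of class ${\mathcal C}^1$ on $\R\times\R^+$. We write
$$\nu_t(s)=-\pt\mu_t(s)-\partial_s\mu_t(s).$$
We assume that there are $\alpha\in[-1,1)$, $\delta>0$ and a Lipschitz function $\eps:\R\to(0,1]$, with
$-1\leq\dot\eps\leq0$, such that the following axioms hold for every $t\in\R$.

\begin{itemize}
\item[{\bf (K1)}]
For every $s>0$ we have $\eps(t)\nu_t(s)\geq\delta\mu_t(s)$. If $\alpha\geq0$, we also have
$s\nu_t(s)\geq\delta\mu_t(s)$.

\smallskip
\item[{\bf (K2)}]
We have $\eps(t)k_t(\eps(t))\leq1/\delta$, and
$$\delta\leq[\eps(t)]^{1-\alpha}s^{1+\alpha}\mu_t(s)\leq1/\delta\qquad\text{for }\,0<s\leq\eps(t).$$

\item[{\bf (K3)}]
For every $h>0$,
$$\int_h^\infty\big[\mu_{t+s}(s)-\mu_t(s)\big]\d s\leq1.$$
\end{itemize}

\subsection{About axioms (K1)-(K3)}
For bounded kernels, $\eps(t)$ is comparable to the inverse of the total mass of $\mu_t$, and {\bf (K1)}
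is axiom {\bf (M4)} of \cite{CDP}. Axiom {\bf (K3)} limits the speed of aging, and it is trivial for kernels
independent of $t$. Neither {\bf (K3)} nor the monotonicity of $\eps$ is assumed in \cite{CDP}.
On the other hand, we do not need $\mu_t$ to be summable or monotone.

Integrating {\bf (K1)} along the lines where $t-s$ is constant, we get
\begin{equation}
\label{CHAR}
\mu_{t+x}(s+x)\leq\e^{-\delta x/\eps(t)}\mu_t(s),\qquad x\geq0.
\end{equation}
Axiom {\bf (K2)} implies
\begin{equation}
\label{KT}
k_t(s)\leq\frac{C}{\eps(t)}\bigg[1+\Big(\frac{\eps(t)}s\Big)^{\max\{\alpha,1/2\}}\bigg].
\end{equation}
We set $\theta=1/(2-\alpha)$ if $\alpha>0$, and $\theta=1$ otherwise. Thus $\frac12<\theta\leq1$.
Several statements require the subcriticality condition
\begin{equation}
\label{SUB}
\alpha>0\qquad\text{and}\qquad p<p_\alpha.
\end{equation}
For $\alpha>0$, the inequality $p<p_\alpha$ is equivalent to $\sigma_p<2\theta$.

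\section{The Process on Time-Dependent Spaces}
\label{SPR}

\begin{definition}
Let $z_\tau\in\X_\tau$. A \emph{solution} on $[\tau,T]$ is a function $u$, with the past prescribed by $z_\tau$,
such that:
\begin{itemize}
\item[(i)] $u\in W^{1,\infty}(\tau,T;\h)$, and $\|z(t)\|_{\X_t}$ is essentially bounded;
\item[(ii)] equation \eqref{EQ}, tested against any $w_j$, holds in the sense of distributions on $(\tau,T)$;
\item[(iii)] the initial condition \eqref{IC} is satisfied.
\end{itemize}
We call a solution \emph{variational} if it is a limit of the Galerkin scheme of Section \ref{SWP}.
\end{definition}

We will see that the Fourier coefficients of $u$ belong to $W^{2,1}(\tau,T)$. Hence (iii) makes sense, and the bound
in (i) holds for every $t$. No energy inequality is part of the definition.

\begin{theorem}
\label{WP}
Every $z_\tau\in\X_\tau$ gives rise to a variational solution on $[\tau,\infty)$.
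If \eqref{SUB} holds, there is no other solution. In that case, two solutions with data in $\BB_\tau(R)$ satisfy
\begin{equation}
\label{LIP}
\|z(t)-\hat z(t)\|_{\H_t^{-\theta}}\leq C\e^{\Q(R)(t-\tau)}\|z_\tau-\hat z_\tau\|_{\H_\tau}.
\end{equation}
If the data differ only in the velocity, the last norm can be replaced by $\|v_\tau-\hat v_\tau\|_{-\theta}$.
\end{theorem}

Under \eqref{SUB}, the rule $U(t,\tau)z_\tau=z(t)$ therefore defines a process $U(t,\tau):\X_\tau\to\X_t$.
The last assertion of the theorem cannot be extended past $p_\alpha$.

\begin{proposition}
\label{OPT}
Let $0<\alpha<2/3$ and $p>p_\alpha$. Take $\mu_t(s)=s^{-1-\alpha}\e^{-s}$, $f(u)=|u|^{p-1}u$ and $g=0$.
There is $R>0$ with the following property. For every $K>0$ there are two solutions on an interval
$[0,t_\star]\subset[0,1]$, with smooth data $(0,v,0)$ and $(0,\hat v,0)$, which remain in $\BB_t(R)$ and satisfy
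$$\|\pt u(t_\star)-\pt\hat u(t_\star)\|_{-\theta}>K\|v-\hat v\|_{-\theta}.$$
\end{proposition}

\section{Statements of the Results}
\label{SSR}

\subsection{Dissipativity}

\begin{theorem}
\label{DIS}
Let $\alpha>0$. There is $r_0>0$ such that every variational solution with $z_\tau\in\BB_\tau(R)$ satisfies
\begin{equation}
\label{DIS0}
\|z(t)\|_{\X_t}\leq\Q(R)\e^{-(t-\tau)}+r_0.
\end{equation}
If \eqref{SUB} holds, there is $r_1>0$ such that, for $z_\tau\in\BB^1_\tau(R)$,
\begin{equation}
\label{DIS1}
\|z(t)\|_{\H^1_t}\leq\Q(R)\e^{-(t-\tau)}+r_1.
\end{equation}
\end{theorem}

\subsection{The global attractor}
A family of sets $C_t\subset\X_t$ is \emph{pullback attracting} if it is uniformly bounded and
$$\lim_{\tau\to-\infty}\di_{\X_t}\big(U(t,\tau)\BB_\tau(R),C_t\big)=0$$
for all $t$ and $R$. The \emph{time-dependent global attractor} is the smallest such family with compact
sections \cite{CPT}. A \emph{complete bounded trajectory} is a solution on the whole of $\R$ with
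$\sup_t\|z(t)\|_{\X_t}<\infty$.

\begin{theorem}
\label{ATT}
Let \eqref{SUB} hold. There are positive constants $r$, $\varkappa$ and $d_\star$ for which the following are true.
\begin{itemize}
\item[{\rm (i)}] For all $R$ and all $t\geq\tau$,
$$\di_{\X_t}\big(U(t,\tau)\BB_\tau(R),\BB_t^1(r)\big)\leq\Q(R)\e^{-\varkappa(t-\tau)}.$$
\item[{\rm (ii)}] The time-dependent global attractor $\{A_t\}_{t\in\R}$ exists. Its section $A_t$ consists of the
values at time $t$ of the complete bounded trajectories. In particular, $U(t,\tau)A_\tau=A_t$.
\item[{\rm (iii)}] For every $t$, we have $A_t\subset\BB^1_t(r)$, and the fractal dimension of $A_t$ in $\X_t$ is
at most $d_\star$.
\end{itemize}
\end{theorem}

\subsection{Old materials}
The next theorem has no restriction on $\alpha$ or $p$.

\begin{theorem}
\label{OLD}
For every $R>0$ there is $\eps_\star(R)>0$ with the following property. If $\eps(\tau)\leq\eps_\star(R)$ and
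$z_\tau\in\BB^1_\tau(R)$, there is a solution on $[\tau,\infty)$ satisfying \eqref{DIS1}, with $r_1$ independent
of $R$. It is unique among the solutions for which $u$ is bounded on $\Omega\times[\tau,T]$ for every $T$.
\end{theorem}

\subsection{Recovering Kelvin-Voigt}
Suppose that $k_t\to m\delta_0$ with $m>0$, meaning that
\begin{equation}
\label{DIRAC}
\lim_{t\to\infty}\int_0^\infty k_t(s)\,\d s=m\qquad\text{and}\qquad
\lim_{t\to\infty}\int_x^\infty k_t(s)\,\d s=0\quad\text{for all }x>0.
\end{equation}
Then $\eps(t)\to0$, because {\bf (K2)} bounds the integral of $k_t$ over $(\eps(t)/4,\eps(t)/2)$ away from zero.
Hence Theorem \ref{OLD} applies to any given ball for all large $\tau$.

Let ${\mathcal E}=(\h^1\cap L^q(\Omega))\times\h$. We use the following facts from \cite{KZ}. For every datum in
${\mathcal E}$, equation \eqref{KV} has a unique solution with $(u,\pt u)\in L^\infty(0,T;{\mathcal E})$ and
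$\pt u\in L^2(0,T;\h^1)$. The resulting semigroup has a global attractor $\hat A$, which consists of the values of
its complete bounded trajectories.

\begin{theorem}
\label{LIM}
Assume \eqref{DIRAC}, and let $p>1$ be arbitrary. Let $z_n$ be solutions on $[\tau_n,\infty)$, and let
$t_n\to\infty$ with $t_n-\tau_n\to\infty$. Suppose that, for some $R$, one of the following holds:
\begin{itemize}
\item[{\rm (a)}] $\alpha>0$, and the $z_n$ are variational solutions with data in $\BB_{\tau_n}(R)$;
\item[{\rm (b)}] the $z_n$ are given by Theorem \ref{OLD}, with data in $\BB^1_{\tau_n}(R)$.
\end{itemize}
Then there is a complete bounded trajectory $\hat u$ of \eqref{KV} such that, along a subsequence,
$$\sup_{|t|\leq T}\big\|(u_n,\pt u_n)(t_n+t)-(\hat u,\pt\hat u)(t)\big\|_{\mathcal E}\to0\qquad\text{for every }T>0.$$
\end{theorem}

Let ${\mathbb P}(u,v,\eta)=(u,v)$. Arguing by contradiction, we obtain the following consequence.

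\begin{corollary}
Assume \eqref{DIRAC} and $\alpha>0$. As $\min\{t,t-\tau\}\to\infty$, the distance in ${\mathcal E}$ from
${\mathbb P}z(t)$ to $\hat A$ tends to zero, uniformly over the variational solutions issued from $\BB_\tau(R)$.
If \eqref{SUB} also holds, then $\di_{\mathcal E}({\mathbb P}A_t,\hat A)\to0$ as $t\to\infty$.
\end{corollary}

\subsection*{A word on constants}
The positive constants $c$, $C$ and the increasing functions $\Q$ depend only on $\Omega,f,g,\alpha,\delta$,
and may change from line to line. Differential inequalities are meant in integrated form, between any two times.
A function satisfying such an inequality is the sum of an absolutely continuous function and a nonincreasing one,
so the Gronwall lemma applies to it.

\section{Some Auxiliary Functionals}
\label{SAF}

\noindent
This section deals with a single mode. Let $y:(-\infty,T]\to\R$ be Lipschitz on $[\tau,T]$. Set
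$$\xi^t(s)=y(t)-y(t-s),\qquad\DD y(t)=\int_0^\infty\mu_t\,\xi^t\,\d s,\qquad J(t)=\int_0^\infty\mu_t\,|\xi^t|^2\d s,$$
and assume that $J(\tau)<\infty$. By the Fubini theorem,
\begin{equation}
\label{REP}
\DD y(t)=\int_0^{t-\tau}k_t(s)\dot y(t-s)\,\d s+\int_{t-\tau}^\infty\mu_t(s)\xi^\tau(s-t+\tau)\,\d s.
\end{equation}
By \eqref{CHAR}, the last term is at most $[k_t(t-\tau)J(\tau)]^{1/2}$ in absolute value. The same computation with
absolute values, together with \eqref{KT}, shows that $\mu_t(s)\xi^t(s)$ is summable on $(\tau,T)\times\R^+$.

Let $\lambda\geq\lambda_1$ and $\gamma\in L^1(\tau,T)$, and suppose that
\begin{equation}
\label{MODE}
\ddot y+\lambda y+\lambda\DD y=\gamma.
\end{equation}
Then $y\in W^{2,1}(\tau,T)$. The energy and the dissipation of the mode are
$$E=\dot y^2+\lambda y^2+\lambda J,\qquad D=\lambda\int_0^\infty\nu_t\,|\xi^t|^2\d s.$$
We will use three choices of a number $b=b(\lambda)$, which plays the role of a damping rate:
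\begin{itemize}
\item[(I)] $b=\lambda^\theta$, when $\alpha>0$;
\item[(II)] $b=\min\{\lambda,[\eps(\tau)]^{\theta-1}\lambda^\theta\}$, when $\alpha>0$;
\item[(III)] $b=\min\{\lambda,1/\eps(\tau)\}$, for any $\alpha$.
\end{itemize}
In all cases $c\leq b\leq C\lambda$.

\begin{lemma}
\label{KEY}
For each choice of $b$ there are functions $\zeta$ and $\Gamma$ of time, and a constant $L$, with the following
properties. If
$$\Lambda=\Gamma+LE/b\qquad\text{and}\qquad\omega=L\dot y/b-3\zeta,$$
then
\begin{align}
\label{A1}
\ddt E+D&=2\gamma\dot y,\\
\label{A2}
\ddt\Gamma+\frac12E&\leq CD/b+2\gamma(y-3\zeta),\\
\label{A3}
\ddt\Lambda+\frac12E&\leq2\gamma(y+\omega).
\end{align}
Moreover,
\begin{gather}
\label{A4}
|\Gamma|\leq CE,\qquad c\big(E/b+\lambda^\theta y^2\big)\leq\Lambda\leq CE,\\
\label{A5}
(b^2+\lambda)\zeta^2+b^2\omega^2\leq CE,\qquad b^3\zeta^2\leq CD.
\end{gather}
If $y$ vanishes on $(-\infty,\tau]$, then $\Gamma(\tau)=0$. All constants, including $L$, are independent of
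$\lambda$, $\tau$, $T$ and $y$.
\end{lemma}

\begin{proof}
\emph{Step 1: the energy.}
For fixed $r$,
$$\ddt\big[\mu_t(t-r)|y(t)-y(r)|^2\big]=-\nu_t(t-r)|y(t)-y(r)|^2+2\dot y(t)\mu_t(t-r)[y(t)-y(r)].$$
If $r\geq\tau$, the bracket on the left tends to zero as $t\downarrow r$, by {\bf (K2)}.
We integrate first in $t$ and then in $r$. The term containing $\nu_t$ has a sign, and the last term is summable.
We obtain $\dot J+D/\lambda=2\dot y\,\DD y$, and \eqref{A1} follows from \eqref{MODE}.

\smallskip
\noindent
\emph{Step 2: the time scale.}
For $t\geq\tau$, set
$$\ell(t)=\tfrac13\min\{\eps(t),1/b\},\qquad\m(t)=[\ell(t)/\eps(t)]^{1-\alpha}.$$
The quantity $\m$ is the effective viscosity on the time scale $\ell$. We claim that
\begin{equation}
\label{SC1}
b\ell\leq1,\qquad\ell\leq C\m,\qquad b+\lambda^\theta\leq C\lambda\m.
\end{equation}
This is clear when $\ell=\eps/3$, which always happens in case (III). Otherwise $\alpha>0$ and $\ell=1/(3b)$.
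Then $\ell/\m=\ell^\alpha\eps^{1-\alpha}\leq1$. Besides, in cases (I) and (II) we have $b\geq c\lambda^\theta$ and
$b^{2-\alpha}\leq\lambda\eps^{\alpha-1}$. Hence $\lambda\m=c\lambda(b\eps)^{\alpha-1}\geq cb$, which proves the claim.

Axioms {\bf (K1)}-{\bf (K2)} give
\begin{equation}
\label{SC2}
\mu_t(s)\geq\frac{c\,\m}{\ell^2}\quad\text{and}\quad\nu_t(s)\geq\frac{c\,\m}{\ell^3}\quad\text{for }s\leq\ell,
\end{equation}
as well as
\begin{equation}
\label{SC3}
\int_0^\ell\frac{\mu_t^2}{\nu_t}\,\d s+\ell\int_\ell^\infty\mu_t\,\d s\leq C\m.
\end{equation}
Here we use $\nu_t\geq\delta\mu_t/s$ if $\alpha\geq0$, and $\nu_t\geq\delta\mu_t/\eps$ if $\alpha<0$.
Recall that $\ell=\eps/3$ whenever $\alpha\leq0$.

\smallskip
\noindent
\emph{Step 3: a local average.}
Fix a nonnegative $\rho\in{\mathcal C}_c^\infty(0,1)$ with unit integral, and define
$$\bar y(t)=\int_\R\frac1{\ell(t)}\,\rho\Big(\frac{t-r}{\ell(t)}\Big)y(r)\,\d r,\qquad\zeta=y-\bar y.$$
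The averaging kernel has unit integral in $r$. Its time derivative has zero integral, and it is bounded by
$C/\ell^2$ because $|\dot\ell|\leq1$. Therefore
$$\zeta^2+\ell^2\Big|\ddt\bar y\Big|^2\leq\frac C\ell\int_0^\ell|\xi^t|^2\d s,$$
and \eqref{SC2} yields
\begin{equation}
\label{ZETA}
\zeta^2\leq\frac{C\ell}\m J,\qquad\frac{\zeta^2}{\ell^2}+\Big|\ddt\bar y\Big|^2\leq\frac{CD}{\lambda\m}.
\end{equation}
Together with \eqref{SC1}, this proves \eqref{A5} for any fixed $L$.

Let $\Psi=-\dot y\zeta$. By \eqref{MODE},
$$\ddt\Psi=-\dot y^2+\dot y\,\ddt\bar y+\lambda y\zeta+\lambda\zeta\,\DD y-\gamma\zeta.$$
We split the integral defining $\DD y$ at $s=\ell$ and use \eqref{SC3}. This gives
$$|\DD y|\leq C(\m D/\lambda)^{1/2}+C(\m J/\ell)^{1/2}.$$
From \eqref{ZETA} and \eqref{SC1} we then have
$$\lambda|\zeta\,\DD y|\leq C\ell D+C(\ell D)^{1/2}(\lambda J)^{1/2},\qquad
\lambda\zeta^2+\Big|\ddt\bar y\Big|^2\leq CD/b.$$
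Since $\ell\leq1/b$, the Young inequality leads to
\begin{equation}
\label{PSI}
\ddt\Psi\leq-\frac12\dot y^2+\frac1{12}\big(\lambda y^2+\lambda J\big)+CD/b-\gamma\zeta.
\end{equation}

\smallskip
\noindent
\emph{Step 4: testing with $y$.}
Define
$$K_t(s)=\int_0^\infty\mu_{t+x}(s+x)\,\d x,\qquad I(t)=\int_0^\infty K_t(s)|y(t-s)|^2\d s.$$
By \eqref{CHAR} we have $K_t\leq\mu_t/\delta$. Moreover,
$$\int_0^\infty K_t(s)\,\d s=\int_0^\infty k_{t+x}(x)\,\d x\leq C.$$
Indeed, for $x\leq\eps(t)/2$ we have $\eps(t+x)\geq\eps(t)/2$, and we apply \eqref{KT}. For larger $x$, formula
\eqref{CHAR} then gives $k_{t+x}(x)\leq C\e^{-\delta x/\eps(t)}/\eps(t)$.
Next, if $s,x\leq\ell$, then $s+x\leq\eps(t+x)$. So {\bf (K2)} gives $K_t(s)\geq c\,\m/\ell$ for $s\leq\ell$.
We conclude that
\begin{equation}
\label{III}
c\,\m\,\bar y^2\leq I\leq C(y^2+J).
\end{equation}

Let $I_h$ be defined like $I$, with $\mu_t$ replaced by zero on $(0,h)$. Then
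$$\ddt I_h=y^2\int_h^\infty\mu_{t+s}(s)\,\d s-\int_h^\infty\mu_t(s)|y(t-s)|^2\d s.$$
We substitute $y(t-s)=y(t)-\xi^t(s)$, use {\bf (K3)}, and let $h\to0$. The result is
$$\ddt I\leq y^2+2y\,\DD y-J.$$
Hence $\Phi=2y\dot y+\lambda I$ satisfies
\begin{equation}
\label{PHI}
\ddt\Phi\leq2\dot y^2-\lambda y^2-\lambda J+2\gamma y.
\end{equation}

\smallskip
\noindent
\emph{Step 5: conclusion.}
Set
$$\Gamma=\Phi+6\Psi=2\dot y(y-3\zeta)+\lambda I.$$
Then \eqref{A2} follows from \eqref{PSI} and \eqref{PHI}. Adding $L/b$ times \eqref{A1}, with $L$ large,
we get \eqref{A3}. The upper bounds in \eqref{A4} follow from \eqref{A5} and \eqref{III}.
For the lower bound, we use \eqref{SC1}, \eqref{ZETA} and \eqref{III} to write
$$(b+\lambda^\theta)(y^2+\zeta^2)\leq C\lambda\m(\bar y^2+\zeta^2)\leq C(\lambda I+E/b).$$
Consequently $|2\dot y(y-3\zeta)|\leq\frac12\lambda I+CE/b$. Thus $\Lambda\geq\frac12\lambda I+E/b$ for $L$ large,
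and \eqref{A4} is proved.
\end{proof}

The Fourier coefficients $y_j=\l u,w_j\r$ of a solution satisfy \eqref{MODE} with $\lambda=\lambda_j$.
The same is true for the difference of two solutions. We attach the index $j$ to the corresponding quantities.
From now on we write
$$\zeta=\sum\zeta_jw_j,\quad\omega=\sum\omega_jw_j,\quad\bD=\sum D_j,\quad\bG=\sum\Gamma_j,\quad\bL=\sum\Lambda_j.$$
Note that $\sum E_j=\|z\|_{\H_t}^2$.

\section{Well-Posedness: Proof of Theorem \ref{WP}}
\label{SWP}

\subsection*{Existence}
Let $P_n$ be the projection onto the span of $w_1,\ldots,w_n$. An \emph{approximate solution} solves \eqref{EQ} with
$g-f(u)$ replaced by $P_n(g-f(u))$, and with a datum in the range of $P_n$. By \eqref{REP} and \eqref{KT}, this is a
Volterra system with a locally summable kernel, so it is locally solvable by contraction. Let
$$\LL=\|z\|_{\H_t}^2+2\int_\Omega F(u)-2\l g,u\r+C_0,$$
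where $C_0$ is so large that $\LL\asymp1+\|z\|^2_{\H_t}+\|u\|_{L^q}^q$. Summing \eqref{A1}, we get
\begin{equation}
\label{EN}
\ddt\LL+\bD=0.
\end{equation}
Hence approximate solutions are global, and those starting in $\BB_\tau(R)$ remain in $\BB_t(\Q(R))$.

Given $z_\tau\in\X_\tau$, we choose approximate data converging to $z_\tau$ in $\X_\tau$. It suffices to apply
$\e^{-A/n}$ and then a projection of sufficiently high rank. If $z_\tau\in\H^1_\tau$, we can take $P_nz_\tau$.
By the Ascoli theorem, a subsequence $u_n$ converges to some $u$ in ${\mathcal C}([\tau,T],\h)$ for every $T$.
The bound in $L^q$ then gives $f(u_n)\to f(u)$ in ${\mathcal C}([\tau,T],L^1(\Omega))$.
Applying \eqref{A1} to differences, we see that each mode converges in its energy norm, uniformly on $[\tau,T]$.
So $u$ is a solution, and $z_n(t)\to z(t)$ weakly in $\X_t$ for every $t$.
In particular, bounds on norms and on their time integrals pass from approximate solutions to variational ones.

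\subsection*{Uniqueness}
Assume \eqref{SUB}. Let $z$ and $\hat z$ be two solutions whose norms in $\X_t$ are bounded by $R$ on $[\tau,T]$.
We apply Lemma \ref{KEY}, with choice (I), to the modes of $\bar u=u-\hat u$. By \eqref{A5},
$$\|\omega\|_{\sigma_p}^2\leq C\sum\lambda_j^{\sigma_p-2\theta}E_j.$$
Since $\sigma_p<2\theta$, it follows from \eqref{A4} that, for every $\varpi>0$,
\begin{equation}
\label{OM}
\|\omega\|_{\sigma_p}^2\leq\varpi\|z-\hat z\|_{\H_t}^2+C_\varpi\bL.
\end{equation}
In particular, $\bar u+\omega$ is bounded in $L^q$. We multiply \eqref{A3} by $\e^{-h\lambda_j}$, sum over $j$,
and let $h\to0$. This is legitimate because $\e^{-hA}$ is a strongly continuous contraction semigroup on $L^q$,
while $f(u)-f(\hat u)$ is bounded in the dual space. With $V=V(u,\hat u)$, we obtain
\begin{align*}
\ddt\bL+\frac12\|z-\hat z\|_{\H_t}^2
&\leq-2\int_\Omega V\bar u(\bar u+\omega)+2(c_f+1)\l\bar u,\bar u+\omega\r\\
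&\leq\frac12\int_\Omega V\omega^2+C\|\bar u\|^2+C\|\omega\|^2.
\end{align*}
We now use \eqref{HOL}, the bound $\|\bar u\|^2\leq C\bL$, and \eqref{OM} with $\varpi=1/\Q(R)$. This gives
$$\ddt\bL\leq\Q(R)\bL.$$
By \eqref{A4},
$$c\|z-\hat z\|_{\H_t^{-\theta}}^2\leq\bL\leq C\|z-\hat z\|_{\H_t}^2,$$
and uniqueness follows. Every solution is therefore variational, and it is bounded in terms of its datum.
This proves \eqref{LIP}. If the data differ only in the velocity, then $\bG(\tau)=0$, so that
$\bL(\tau)=L\|v_\tau-\hat v_\tau\|_{-\theta}^2$.
\qed

\section{Dissipativity: Proof of Theorems \ref{DIS} and \ref{OLD}}
\label{SDIS}

\noindent
In this section $z$ is an approximate solution, so all sums are finite. To prove Theorem \ref{OLD} we will work under
the bootstrap assumption
\begin{equation}
\label{BOOT}
\eps(\tau)\big(1+\|u(t)\|_{L^\infty}\big)^p\leq\eps_0,
\end{equation}
where $\eps_0\leq1$ is a small constant fixed below. When choice (III) is used, $v^\flat$ denotes the projection of $v$
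onto the modes with $\lambda_j\leq1/\eps(\tau)$, and $v^\sharp=v-v^\flat$.

\begin{lemma}
\label{ABS}
Let $z(\tau)\in\BB_\tau(R)$. If $\alpha>0$, or if \eqref{BOOT} holds for all $t\geq\tau$, then \eqref{DIS0} holds.
\end{lemma}

\begin{proof}
We know that $\|z(t)\|_{\X_t}\leq\Q(R)$. Summing \eqref{A2} and using \eqref{F}, we get
$$\ddt\bG+c\LL\leq C\bD+C+6\l f(u)-g,\zeta\r.$$
If $\alpha>0$, we make choice (I). Since $3\theta>3/2$, it follows from \eqref{A5} that
$$\|\zeta\|_{L^q}^2\leq C\|\zeta\|_{3\theta}^2\leq C\bD.$$
Under \eqref{BOOT}, we make choice (III). Then
$$\|\zeta^\flat\|_{L^q}^2\leq C\bD,\qquad\|\zeta^\sharp\|^2\leq C[\eps(\tau)]^3\bD,\qquad\eps(\tau)\|f(u)\|\leq C.$$
In both cases $|\l f(u)-g,\zeta\r|\leq\Q(R)\bD^{1/2}$, so that
$$\ddt\bG+c\LL\leq\Q(R)\bD+C.$$
By \eqref{EN} and \eqref{A4}, for a sufficiently large $N=\Q(R)$ the functional $W=N\LL+\bG$ is comparable to $N\LL$
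and satisfies $\dot W+(c/N)W\leq C$. Thus $\LL(t)\leq C$ for $t-\tau\geq\Q(R)$.
Together with the bound by $\Q(R)$ at earlier times, this is \eqref{DIS0}.
\end{proof}

For $h\in[0,1]$ and any vector $v$, we write $v_h=(1+hA)^{-1}v$. The Yosida approximation $A_hv=Av_h$ has eigenvalues
$a_j=\lambda_j/(1+h\lambda_j)$, and $hA_hv=v-v_h$. We define
$$\bE_h=\sum a_jE_j,\qquad\bG_h=\sum a_j\Gamma_j,\qquad\bL_h=\sum a_j\Lambda_j,$$
and
$$\bN_h=\frac1h\int_\Omega V(u,u_h)|u-u_h|^2,\qquad\bN_0=0.$$
Note that $\bE_0=\|z\|_{\H_t^1}^2$.

\begin{lemma}
\label{WEI}
Suppose that $z(t)\in\BB_t(R)$ for $t\geq t_0\geq\tau$. Then, for $t\geq t_0$,
\begin{equation}
\label{WEST}
\|u_h(t)\|_{1+\theta}^2+\int_t^{t+1}(\bE_h+\bN_h)\leq C\bE_h(t_0)\e^{-c(t-t_0)}+\Q(R)
\end{equation}
in each of the following cases:
\begin{itemize}
\item[{\rm (a)}] condition \eqref{SUB} holds, and $0\leq h\leq1$;
\item[{\rm (b)}] $\alpha>0$ and $\eps(t_0)\leq h\leq1$;
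\item[{\rm (c)}] $h=0$, and \eqref{BOOT} holds for all times.
\end{itemize}
In case {\rm (c)}, the bound on the first term only requires \eqref{BOOT} on $[t_0,t]$.
\end{lemma}

\begin{proof}
Let $\phi=\sum\phi_jw_j$ be a finite sum. Writing $f_0(u)=[f_0(u)-f_0(u_h)]+f_0(u_h)$, we find
$$\l f_0(u),A_h\phi\r=\frac1h\int_\Omega V(u,u_h)(u-u_h)(\phi-\phi_h)
+\int_\Omega f_0'(u_h)\nabla u_h\cdot\nabla\phi_h,$$
where the first integral is absent if $h=0$. We apply this identity to $u+\phi$ and use the Young inequality:
\begin{equation}
\label{MON0}
2\l f_0(u),A_h(u+\phi)\r\geq\bN_h-\frac1h\int_\Omega V(u,u_h)|\phi-\phi_h|^2-\int_\Omega f_0'(u_h)|\nabla\phi_h|^2.
\end{equation}
The resolvent of $A$ is a contraction on $L^q$, so \eqref{HOL} applies. Moreover,
$$h^{-1}\|\phi-\phi_h\|_{\sigma_p}^2+\|\phi_h\|_{1+\sigma_p}^2=\sum a_j\lambda_j^{\sigma_p}\phi_j^2.$$
Therefore
\begin{equation}
\label{MON}
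2\l f_0(u),A_h(u+\phi)\r\geq\bN_h-\Q(R)\sum a_j\lambda_j^{\sigma_p}\phi_j^2.
\end{equation}
The linear terms are controlled by \eqref{A5} and $a_j\leq\lambda_j$, which give
\begin{equation}
\label{LIN}
|\l u,A_h(u+\omega)\r|+|\l u,A_h\zeta\r|+\|u\|_1^2+|\l g,A_h(u-3\zeta)\r|\leq\Q(R)\big(1+\bE_h^{1/2}\big).
\end{equation}
In each case we shall find a functional $W$ such that
\begin{equation}
\label{WWW}
\tfrac12\bL_h-\Q(R)\leq W\leq2\bL_h+\Q(R),\qquad\ddt W+\frac14\bE_h+\bN_h\leq\Q(R).
\end{equation}
By \eqref{A4} we have $c\|u_h\|_{1+\theta}^2\leq\bL_h\leq C\bE_h$. So \eqref{WEST} follows from \eqref{WWW} and the
Gronwall lemma.

\smallskip
\noindent
\emph{Case} (a). We make choice (I), multiply \eqref{A3} by $a_j$, and sum. The only term involving $g$ that is not
covered by \eqref{LIN} is the time derivative of
$$\Xi=2L\sum a_j\l g,w_j\r y_j/b_j.$$
By \eqref{A4},
$$|\Xi|\leq C\Big(\sum a_jE_j/b_j\Big)^{1/2}\leq C\bL_h^{1/2}.$$
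We use \eqref{MON} with $\phi=\omega$. Since $\sigma_p<2\theta$, for every $\varpi>0$ we have
\begin{equation}
\label{ABSORB}
\sum a_j\lambda_j^{\sigma_p}\omega_j^2\leq C\sum a_j\lambda_j^{\sigma_p-2\theta}E_j
\leq\varpi\bE_h+C_\varpi\|z\|_{\H_t}^2.
\end{equation}
Taking $\varpi=1/\Q(R)$, we obtain \eqref{WWW} with $W=\bL_h-\Xi$.

\smallskip
\noindent
\emph{Case} (b). We make choice (II), with $t_0$ as initial time, and write $\bar\eps=\eps(t_0)\leq h$.
We claim that
$$a_j\leq b_j\qquad\text{and}\qquad a_j\lambda_j^{\sigma_p}\leq Cb_j^3.$$
If $\lambda_j\leq1/\bar\eps$, this is clear because $b_j=\lambda_j$. Otherwise $a_j\leq1/\bar\eps\leq b_j$.
Since $\sigma_p<3\theta$, we then also have
$$a_j\lambda_j^{\sigma_p}b_j^{-3}\leq\bar\eps^{\,2-3\theta}\lambda_j^{\sigma_p-3\theta}\leq\bar\eps^{\,2-\sigma_p}\leq1.$$
Now we multiply \eqref{A2} by $a_j$ and sum. We use \eqref{MON} with $\phi=-3\zeta$, together with \eqref{A5} and
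\eqref{LIN}. This gives
$$\ddt\bG_h+\frac14\bE_h+\bN_h\leq\Q(R)\bD+\Q(R).$$
Moreover $0\leq\bL_h-\bG_h\leq L\|z\|_{\H_t}^2$. By \eqref{EN}, the functional $W=\bG_h+\Q(R)\LL$
satisfies \eqref{WWW}.

\smallskip
\noindent
\emph{Case} (c). We make choice (III) and argue as in case (a), but we use \eqref{MON0} in place of \eqref{MON}.
By \eqref{HOL} and \eqref{A5},
$$\int_\Omega f_0'(u)|\nabla\omega|^2\leq\Q(R)\|\omega^\flat\|_{1+\sigma_p}^2
+C\|f_0'(u)\|_{L^\infty}[\eps(\tau)]^2\bE_0.$$
On the low modes $b_j=\lambda_j$, and $\sigma_p<2$. So the first term is handled as in \eqref{ABSORB}.
By \eqref{BOOT}, the second term is at most $C\eps_0\bE_0$. We fix $\eps_0$ so small that this term is absorbed,
and \eqref{WWW} follows with $W=\bL_0-\Xi$.
\end{proof}

\subsection*{Proof of Theorem \ref{DIS}}
Estimate \eqref{DIS0} is Lemma \ref{ABS}. Now assume \eqref{SUB} and $z_\tau\in\BB^1_\tau(R)$.
We apply Lemma \ref{WEI} with $h=0$ twice: first with $t_0=\tau$, and then with a time $t_0\leq\tau+\Q(R)$ such that
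$\bE_0(t_0)\leq\Q(R)$ and $z(t)\in\BB_t(r_0+1)$ for $t\geq t_0$. Since $\h^{1+\theta}\subset L^\infty(\Omega)$,
the quantity
$$\|u(t)\|_{L^\infty}+\int_t^{t+1}\bE_0$$
is bounded by $\Q(R)$ for all $t\geq\tau$, and by $C$ for $t-\tau\geq\Q(R)$. Multiplying \eqref{A1} by $\lambda_j$
and summing, we get
$$\ddt\big[\bE_0-2\l g,Au\r\big]\leq2\|f'(u)\nabla u\|\,\|\pt u\|_1\leq\Q(\|u\|_{L^\infty})\bE_0.$$
We integrate from $t'$ to $t$. If $t\leq\tau+1$ we take $t'=\tau$, and otherwise we average over $t'\in[t-1,t]$.
It follows that $\bE_0(t)\leq\Q(R)$ for all $t$, and that $\bE_0(t)\leq C$ for $t-\tau\geq\Q(R)$.
This is \eqref{DIS1}.
\qed

\subsection*{Proof of Theorem \ref{OLD}}
Consider the approximate solution with datum $P_nz_\tau$. As long as \eqref{BOOT} holds, Lemma \ref{WEI}(c) gives
$\|u(t)\|_{L^\infty}\leq\Q_1(R)$. Here $\Q_1$ is independent of $n$ and of $\eps(\tau)$, and we may assume that it also
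bounds $\|P_nu_\tau\|_{L^\infty}$. Set
$$\eps_\star(R)=\eps_0\,[2+\Q_1(R)]^{-p}.$$
Then \eqref{BOOT} holds strictly at $t=\tau$, and it can never become an equality. By continuity, it holds for all
$t\geq\tau$. The previous proof now applies, with case (c) in place of case (a), and yields \eqref{DIS1}.
We then let $n\to\infty$. For two bounded solutions we have $\|f(u)-f(\hat u)\|\leq K\|u-\hat u\|$ with some $K>0$.
So uniqueness follows from \eqref{A1} and the Gronwall lemma.
\qed

\section{The Global Attractor: Proof of Theorem \ref{ATT}}
\label{SATT}

\noindent
We first show that the high frequencies carry little energy at large times.
By Lemma \ref{ABS}, if $\alpha>0$ there is $T_R>0$ such that the approximate solutions issued from $\BB_\tau(R+1)$ lie in
$\BB_t(r_0+1)$ for $t\geq\tau+T_R$. Let $c_\star$ be the rate in \eqref{WEST}, and set $\beta=1/(4q)$.

\begin{lemma}
\label{TAIL}
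Let $\alpha>0$, and let $z$ be a variational solution with $z_\tau\in\BB_\tau(R)$. Let
$$t_0\geq\tau+T_R,\qquad t\geq t_0+1,\qquad\e^{-c_\star(t-t_0-1)}\leq h\leq1.$$
If either $p<p_\alpha$ or $\eps(t_0)\leq h$, then
$$\int_{t-1}^t\bE_h\leq C\qquad\text{and}\qquad\|z(t)-z_h(t)\|_{\X_t}\leq Ch^\beta.$$
\end{lemma}

\begin{proof}
It suffices to consider approximate solutions. Since $\bE_h(t_0)\leq C/h$, Lemma \ref{WEI} gives
\begin{equation}
\label{WIN}
\sup_{[t-1,t]}\|u_h\|_{L^\infty}+\int_{t-1}^t(\bE_h+\bN_h)\leq C.
\end{equation}
We introduce the functional
$$G=h\bE_h+2\int_\Omega[F(u)-F(u_h)]-2\l g,u-u_h\r.$$
Multiplying \eqref{A1} by $ha_j$ and summing, we get
$$\ddt G\leq2\l f(u)-f(u_h),\pt u_h\r.$$
Now $|f(u)-f(u_h)|\leq CV(u,u_h)|u-u_h|$ and $\|\pt u_h\|_{3/2}^2\leq h^{-1/2}\bE_h$. Hence, by \eqref{HOL},
\begin{equation}
\label{GGG}
\ddt G\leq C(h\bN_h)^{1/2}\|\pt u_h\|_{3/2}\leq Ch^{1/4}(\bE_h+\bN_h).
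\end{equation}
Next, let
$$B=\int_\Omega\big[F_0(u)-F_0(u_h)-f_0(u_h)(u-u_h)\big].$$
The bounds on $V$ give $c\|u-u_h\|_{L^q}^q\leq B\leq h\bN_h$. Since $u_h$ is bounded on $[t-1,t]$, on this interval we
also have
$$|G-h\bE_h-2B|\leq C\|u-u_h\|\leq Ch^{1/2}.$$
By \eqref{WIN}, the mean of $G$ over $[t-1,t]$ is thus at most $Ch^{1/2}$. Then \eqref{GGG} gives $G(t)\leq Ch^{1/4}$,
and therefore $h\bE_h(t)+B(t)\leq Ch^{1/4}$. To finish, note that $\|z-z_h\|_{\H_t}^2\leq h\bE_h$.
\end{proof}

For the rest of the section we assume \eqref{SUB}.

\subsection*{Exponential attraction}
Let $z_\tau\in\BB_\tau(R)$ and $t_0=\tau+T_R$. It is enough to consider $t\geq t_0+1$. Set
$h=\e^{-c_\star(t-t_0-1)}$. By Lemma \ref{TAIL}, there is $t'\in[t-1,t]$ with $\bE_h(t')\leq C$. Hence
$$\|z_h(t')\|_{\H^1_{t'}}\leq C,\qquad\|z(t')-z_h(t')\|_{\H_{t'}}\leq Ch^{1/2}.$$
Let $\hat z=U(t,t')z_h(t')$. By \eqref{DIS1} we have $\hat z\in\BB^1_t(r)$, with $r$ independent of $R$.
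By \eqref{LIP},
$$\|z(t)-\hat z\|_{\H_t^{-1}}\leq Ch^{1/2}.$$
We now smooth both vectors with the larger parameter $\bar h=h^{1/4}$. We have
$$\|z_{\bar h}(t)-\hat z_{\bar h}\|_{\H_t^1}\leq C\bar h^{-1}h^{1/2}=C\bar h,\qquad
\|\hat z-\hat z_{\bar h}\|_{\X_t}\leq C\bar h^{1/4}.$$
Lemma \ref{TAIL} gives $\|z(t)-z_{\bar h}(t)\|_{\X_t}\leq C\bar h^\beta$. Therefore
$\|z(t)-\hat z\|_{\X_t}\leq Ch^{\beta/4}$, which proves (i).

\subsection*{Existence and regularity}
Let $z_n$ be solutions issued from $\BB_{\tau_n}(R)$, with $\tau_n\to-\infty$. We claim that $z_n(t)$ is precompact
in $\X_t$ for every $t$. By (i), this sequence is asymptotic to a bounded sequence of $\H_t^1$. So it suffices to show that
each of its modes is precompact in $\R^2\times L^2_{\mu_t}(\R^+)$.

The corresponding functions $y_n$ are uniformly bounded and uniformly Lipschitz on $[\tau_n,t]$. Along a subsequence they
converge locally uniformly. For $s\leq t-\tau_n$ we have $|\xi^t_n(s)|\leq\Q(R)\min\{s,1\}$, up to a factor depending on the
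mode, and this majorant belongs to $L^2_{\mu_t}(\R^+)$. For the remaining values of $s$, \eqref{CHAR} gives
$$\int_{t-\tau_n}^\infty\mu_t|\xi_n^t|^2\d s\leq\Q(R)\big[k_t(t-\tau_n)+\e^{-\delta(t-\tau_n)}\big]\to0.$$
The claim follows by dominated convergence.

Let $A_t$ be the set of the values at time $t$ of the complete bounded trajectories. These sets are invariant, and they are
uniformly bounded by \eqref{DIS0}. Given $z_n$ as above, a diagonal subsequence converges at all times $t-k$, with
$k=0,1,2,\ldots$. By \eqref{LIP}, the limits lie on a single complete bounded trajectory. Hence every limit point of $z_n(t)$
belongs to $A_t$. This proves that $\{A_t\}$ is pullback attracting. Applying the same argument to a sequence of complete
bounded trajectories, we see that $A_t$ is compact.

By invariance, $A_t$ is contained in the section at time $t$ of every pullback attracting family of closed sets.
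This gives minimality, and (ii) is proved. Since $\BB_t^1(r)$ is closed in $\X_t$, we also get $A_t\subset\BB^1_t(r)$.

\subsection*{Finite dimension}
Let $z$ and $\hat z$ be complete bounded trajectories, and let $\bar u=u-\hat u$. Both $u$ and $\hat u$ are uniformly bounded
in $L^\infty(\Omega)$, so $\|f(u)-f(\hat u)\|\leq C\|\bar u\|$. We add to \eqref{A1} a small multiple $\varpi$ of \eqref{A2}.
The functional $W=\|z-\hat z\|_{\H_t}^2+\varpi\bG$ is comparable to $\|z-\hat z\|_{\H_t}^2$, and
$$\ddt W+cW\leq C\|\bar u\|^2.$$
Hence there are $T>0$ and $C_1>0$, independent of $\tau$, such that
\begin{align*}
\sup_{t\in[\tau,\tau+T]}\|z(t)-\hat z(t)\|_{\H_t}&\leq C_1\|z(\tau)-\hat z(\tau)\|_{\H_\tau},\\
\|z(\tau+T)-\hat z(\tau+T)\|_{\H_{\tau+T}}&\leq\tfrac14\|z(\tau)-\hat z(\tau)\|_{\H_\tau}+C_1\sup_{[\tau,\tau+T]}\|\bar u\|.
\end{align*}
Let $S\subset A_\tau$ have diameter at most $\varrho$ in $\H_\tau$. By the first inequality, the functions $u$ issued from $S$
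lie in a ball of radius $2C_1\varrho$ of
$$L^\infty(\tau,\tau+T;\h^1)\cap W^{1,\infty}(\tau,\tau+T;\h).$$
This space embeds compactly into ${\mathcal C}([\tau,\tau+T],\h)$. So the ball is covered by $N$ sets of diameter
$\varrho/(4C_1)$ in the latter space, with $N$ independent of $\varrho$ and $\tau$. By the second inequality,
$U(\tau+T,\tau)S$ is covered by $N$ sets of diameter $\varrho/2$.

Starting from $A_{t-nT}$, we cover $A_t$ by $N^n$ sets of diameter $C2^{-n}$ in $\H_t$. On the attractor we have
$\|\bar u\|_{L^q}\leq C\|\bar u\|_1^{1/2}$. Thus (iii) holds with $d_\star=2\log_2N$.
\qed

\section{Recovering Kelvin-Voigt: Proof of Theorem \ref{LIM}}
\label{SKV}

\noindent
The solutions $z_n$ are uniformly bounded in $\X_t$. Fix a mode, and let $y_n$ be the corresponding coefficient of $u_n$.
We evaluate \eqref{REP} at time $t_n+t$, with $|t|\leq T$. By \eqref{DIRAC}, the first term is bounded for large $n$.
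The second term tends to zero, because $sk_t(s)\leq\int_0^\infty k_t$ and $t_n-\tau_n\to\infty$.
Hence $\ddot y_n(t_n+\cdot)$ is bounded on $[-T,T]$.

Along a diagonal subsequence, every mode of $u_n(t_n+\cdot)$ thus converges in ${\mathcal C}^1_{\rm loc}(\R)$ to the
corresponding mode $\hat y$ of a function $\hat u$, with $(\hat u,\pt\hat u)\in L^\infty(\R;{\mathcal E})$.
Using \eqref{REP} and \eqref{DIRAC} again, we get the bounded pointwise convergence
$$\DD y_n(t_n+t)\to m\,\ddt\hat y(t).$$
As in Section \ref{SWP}, the nonlinear terms converge in $L^1(\Omega)$. So $\hat u$ solves \eqref{KV}.

Fix $h\in(0,1]$ and $T>0$. We claim that, for all large $n$ and all $|t-t_n|\leq T$,
\begin{equation}
\label{UNI}
\|z_n(t)-(z_n)_h(t)\|_{\X_t}\leq\Q(R)h^\beta,\qquad\int_{t-1}^t\bE_h\leq\Q(R),
\end{equation}
where $\bE_h$ is computed on $z_n$. In case (b), this is immediate from \eqref{DIS1}. In case (a), we apply
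Lemma \ref{TAIL} with
$$t_0=t_n-T-1-c_\star^{-1}\log(1/h).$$
For large $n$ we indeed have $t_0\geq\tau_n+T_R$ and $\eps(t_0)\leq h$.

For fixed $h$, the pairs ${\mathbb P}(z_n)_h$ are bounded in $\h^3\times\h^2$, and their modes converge.
Hence ${\mathbb P}(z_n)_h(t_n+\cdot)$ converges in ${\mathcal E}$, uniformly on $[-T,T]$. Since $h$ is arbitrary, the first bound
in \eqref{UNI} gives the convergence stated in the theorem. The second bound and the Fatou lemma give
$\pt\hat u\in L^2_{\rm loc}(\R;\h^1)$. Thus $\hat u$ lies in the uniqueness class of \cite{KZ}, and it is a complete bounded
trajectory of \eqref{KV}.
\qed

\section{Two Memory Kernels of Physical Interest}
\label{SEX}

\noindent
The two families below come from \cite{CDGP,CDP}. Here the first one is allowed to be singular.
Replacing $\eps$ by a small multiple of itself only changes the constant $\delta$ in {\bf (K1)}-{\bf (K2)}.
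We can therefore ignore the normalizations $\eps\leq1$ and $\dot\eps\geq-1$.

\subsection*{I. The rescaled kernel}
Let $\mu\in{\mathcal C}^1(\R^+)$ be positive, with $\mu(s)\asymp s^{-1-\alpha}$ on $(0,1]$. Assume that
$\mu'+\varrho\mu\leq0$ for some $\varrho>0$. If $\alpha\geq0$, assume also that $s\mu'+\varrho\mu\leq0$.
Let $\eps\in{\mathcal C}^2(\R)$ be positive, bounded and nonincreasing, with
$$\inf\dot\eps>-\frac\varrho2,\qquad\sup\ddot\eps\,\int_0^\infty s^2\mu(s)\,\d s\leq2.$$
We set $\mu_t(s)=[\eps(t)]^{-2}\mu(s/\eps(t))$. Axiom {\bf (K2)} is clear. With $x=s/\eps(t)$,
$$\eps^3\nu_t(s)=-(1-x\dot\eps)\mu'(x)+2\dot\eps\mu(x)\geq-(1+2\dot\eps/\varrho)\mu'(x),$$
which gives {\bf (K1)}. To check {\bf (K3)}, we substitute $x=s/\eps(t+s)$. Then
$$\mu_{t+s}(s)\,\d s=\frac{\mu(x)}{\chi(s)}\,\d x,\qquad\chi(s)=\eps(t+s)-s\dot\eps(t+s)\geq\eps(t+s).$$
Since $\chi(0)=\eps(t)$ and $\chi'(s)=-s\ddot\eps(t+s)$, we have
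$$\frac1{\chi(s)}-\frac1{\eps(t)}\leq\frac{x^2}2\sup\ddot\eps.$$
Moreover, $s>h$ implies $x>h/\eps(t)$. Axiom {\bf (K3)} follows. If $\eps(t)\to0$, then \eqref{DIRAC} holds with
$m=\int_0^\infty s\mu(s)\,\d s$.

\begin{example}
For any $\alpha\in[-1,1)$ we can take $\mu(s)=s^{-1-\alpha}\e^{-s}$. The function $\eps$ can be a constant, or
$\eps(t)=\epsilon\,(\pi/2-\arctan t)$ with $0<\epsilon<1/2$. For $\alpha=-1$, the latter choice is the example of \cite{CDP}.
\end{example}

\subsection*{II. The rheological kernel}
Let $\Ks\in{\mathcal C}^1(\R)$ be nondecreasing, with $\Ks\geq\Ks_\star>0$ and $\dot\Ks\leq{\rm M}\Ks$.
Let $\varrho,\gamma>0$, with ${\rm M}<\Ks_\star/\gamma$. These are the hypotheses made in \cite{CDP} on the kernel
$$\mu_t(s)=\frac1{\varrho\gamma}\Ks(t)\Ks(t-s)\exp\bigg[-\frac1\gamma\int_{t-s}^t\Ks\bigg].$$
We take $\alpha=-1$ and $\eps=1/\Ks$. Axiom {\bf (K1)} holds because
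$$\frac{\nu_t(s)}{\mu_t(s)}=\frac{\Ks(t)}\gamma-\frac{\dot\Ks(t)}{\Ks(t)}\geq\Big(\frac1\gamma-\frac{\rm M}{\Ks_\star}\Big)\Ks(t).$$
Axiom {\bf (K2)} follows from $k_t(0)=\Ks(t)/\varrho$ and $\e^{-{\rm M}s}\Ks(t)\leq\Ks(t-s)\leq\Ks(t)$. Finally,
$$\int_h^\infty\mu_{t+s}(s)\,\d s=\frac{\Ks(t)}\varrho\,\e^{-\frac1\gamma\int_t^{t+h}\Ks}
\leq\frac{\Ks(t)}\varrho\,\e^{-\frac1\gamma\int_{t-h}^t\Ks}=k_t(h),$$
which proves {\bf (K3)}. If $\Ks(t)\to\infty$, then \eqref{DIRAC} holds with $m=\gamma/\varrho$ (see \cite{CDGP}).
So Theorems \ref{OLD} and \ref{LIM} apply to this model for every $p$.

\section*{Appendix\\ Proof of Proposition \ref{OPT}}

\noindent
We may assume that $0\in\Omega$. For large $n$, let $\varsigma=n^{(p-1)/2}$ and $\ell=n^{-q/3}$. We look for solutions
$$u(t,x)=n\,U(\varsigma t,x/\ell),$$
where $U$ vanishes for $t\leq0$ and $\pt U(0)=\phi\in{\mathcal C}_c^\infty(\R^3)$. Then $\|\pt u(0)\|=\|\phi\|$.
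On the domain $\Omega/\ell$, the equation reads
$$\ptt U+\epsilon A\big(\varsigma^{-\alpha}U+\DD_\varsigma U\big)+f(U)=0,\qquad\epsilon=\varsigma^{\alpha-2}\ell^{-2}.$$
Here $\DD_\varsigma$ is the memory operator with kernel $s^{-1-\alpha}\e^{-s/\varsigma}$.
The condition $p>p_\alpha$ says exactly that $\epsilon\to0$ as $n\to\infty$.

Let $Y(t,v)$ solve $\ptt Y+f(Y)=0$ with $Y(0,v)=0$ and $\pt Y(0,v)=v$. Set $U^0(t,x)=Y(t,\phi(x))$ for $t\geq0$, and $U^0=0$
for $t<0$. Since $p>5$, the function $U^0$ is compactly supported in $x$ and belongs to ${\mathcal C}^1([0,T],H^4)$ for every $T$.
By \eqref{REP}, the function $A(\varsigma^{-\alpha}U^0+\DD_\varsigma U^0)$ is bounded in $H^2$ on $[0,T]$, uniformly in $n$.

Identity \eqref{A1} shows that the linear problem with zero data and forcing $H$ has a solution $W$ with
$$\|\pt W(t)\|_{H^2}\leq C\int_0^t\|H\|_{H^2},$$
provided that $H$ takes values in $H^2\cap H_0^1$. The constants in the elliptic estimate and in the Sobolev embeddings on
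$\Omega/\ell$ are uniform for $\ell\leq1$. In particular, $f$ is Lipschitz on bounded subsets of $H^2\cap H^1_0$, uniformly in $n$.
We apply the contraction principle to $W=U-U^0$, with an exponential weight in time. For fixed $T$ and large $n$, this gives a
solution $U$ on $[0,T]$ such that
\begin{equation}
\label{ODE}
\|U-U^0\|_{{\mathcal C}^1([0,T],H^2)}\to0\qquad\text{as }n\to\infty.
\end{equation}
The corresponding $u$ satisfies \eqref{EN}. Hence it remains in $\BB_t(R)$, with $R$ depending only on a bound for $\|\phi\|$.

By homogeneity, $\pt Y(t,v)=v\,(\pt Y)(v^{(p-1)/q}t,1)$ for $v>0$. Therefore
$$\Theta(t):=\partial_v\pt Y(t,1)=\pt Y(t,1)+\frac{p-1}q\,t\,\ptt Y(t,1).$$
This function is unbounded, because $Y(\cdot,1)$ is periodic and not constant.
Fix a nonzero $\psi\in{\mathcal C}_c^\infty(\R^3)$, and fix $\phi$ equal to $1$ on the support of $\psi$. Given $T$ with
$\Theta(T)\neq0$, let $\hat u$ be the solution associated with $\phi+\varpi\psi$. Set $t_\star=T/\varsigma$.
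We choose first $\varpi\in(0,1)$ small and then $n$ large. By \eqref{ODE},
$$\big|\l\pt\hat u(t_\star)-\pt u(t_\star),\psi(\cdot/\ell)\r\big|\geq\tfrac12\varpi n\varsigma\ell^3|\Theta(T)|\,\|\psi\|^2.$$
By interpolation and by the Sobolev embedding,
$$\|\psi(\cdot/\ell)\|_\theta\leq C\ell^{3/2-\theta},\qquad
\|\hat v-v\|_{-\theta}\leq C\|\hat v-v\|_{L^{6/(3+2\theta)}}\leq C\varpi n\varsigma\ell^{3/2+\theta}.$$
We conclude that
$$\|\pt\hat u(t_\star)-\pt u(t_\star)\|_{-\theta}\geq c\,|\Theta(T)|\,\|\hat v-v\|_{-\theta},$$
with $c>0$ independent of $T$. It remains to choose $T$ with $c\,|\Theta(T)|>K$.
\qed

\end{document}
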